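# A barrier proof of the small-time limit theorem for sub-Riemannian diffusion loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habermann proved that small-time sub-Riemannian diffusion loops, rescaled in an adapted chart, converge to the loop of the nilpotent approximation. We give a short proof that uses neither Malliavin calculus nor uniform subelliptic estimates. One explicit supersolution and Dynkin's formula compare the heat kernel with the model kernel on the whole manifold. The limit theorem then follows from the Markov property. The global bound on the drift in the original theorem is not needed.

## 1. Introduction

### 1.1 Statement

Let $M$ be a connected smooth manifold of dimension $d\ge1$, and let
$$
L=\tfrac12\sum_{i=1}^m X_i^2+X_0 .
$$
The vector fields are smooth, and $X_1,\dots,X_m$ and their iterated brackets span every tangent space. Fix $x\in M$. Our only assumption on the drift is
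$$
X_0=\sum_{i=1}^m g_iX_i\quad\text{near }x,\text{ for some bounded functions }g_i. \tag{D}
$$

Let $C_n(x)$ be the span of the values at $x$ of the brackets of $X_1,\dots,X_m$ of length at most $n$. Put
$$
w_k=\min\{n:\dim C_n(x)\ge k\},\qquad Q=w_1+\dots+w_d,\qquad \delta_\varepsilon y=(\varepsilon^{w_k/2}y_k)_{k=1}^d .
$$
Fix an *adapted chart* $(U,\theta)$ at $x$, with coordinates $y_1,\dots,y_d$. This means that $\theta(x)=0$ and

- **(A1)** $C_n(x)=\operatorname{span}\{\partial_k:w_k\le n\}$ for all $n$;
- **(A2)** $(X_{i_1}\cdots X_{i_n}y_k)(x)=0$ whenever $n<w_k$ and $1\le i_1,\dots,i_n\le m$.

Such charts exist [BS]. As in [Ha], we extend $\theta$ to a smooth map $M\to\mathbb R^d$. We identify $U$ with $\theta(U)$.

The monomial $y^\alpha$ has *weight* $w\cdot\alpha=\sum_k w_k\alpha_k$. Write $X_i=\sum_kX_i^k\partial_k$. For $i\ge1$, let $\tilde X_i^k$ be the sum of the terms of weight $w_k-1$ in the Taylor series of $X_i^k$ at $0$. The *nilpotent approximation* is
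$$
\tilde X_i=\sum_k\tilde X_i^k\partial_k,\qquad \tilde L=\tfrac12\sum_{i=1}^m\tilde X_i^2\qquad\text{on }\mathbb R^d .
$$

Let $\mu_\varepsilon$ be the law of the diffusion with generator $\varepsilon L$, started at $x$ and conditioned to be at $x$ at time $1$. Let $\tilde\mu_\varepsilon$ be its image under $\omega\mapsto(\delta_\varepsilon^{-1}\theta(\omega_t))_{t\in[0,1]}$. Let $\tilde\mu$ be the law of the $\tilde L$-diffusion, started at $0$ and conditioned to be at $0$ at time $1$.

> **Theorem A.** Under (D), $\tilde\mu_\varepsilon\to\tilde\mu$ weakly on $C([0,1],\mathbb R^d)$ as $\varepsilon\to0$.

This contains Habermann's main theorem [Ha, Theorem 1.1]. There $Lf=\frac12\operatorname{div}(a\nabla f)+a(\beta,\nabla f)$, where $a=\sum_iX_i\otimes X_i$ and $\beta$ is a smooth one-form. So (D) holds with $g_i=\frac12\operatorname{div}X_i+\beta(X_i)$. Her measures are the images of ours under the fixed linear map $(d\theta_x)^{-1}$. Her hypothesis $\|a(\beta,\beta)\|_\infty<\infty$ is not needed.

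We deduce Theorem A from one estimate. Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $x$, such that (D) holds on $K=\operatorname{supp}\chi$. Let $p$ be the Dirichlet heat kernel of $L$ with respect to a positive smooth measure that equals Lebesgue measure on $K$. The loop measures do not depend on this choice of measure. Let $\tilde p$ be the heat kernel of $\tilde L$ with respect to Lebesgue measure, and set
$$
\Gamma(t,y)=\tilde p(t,0,y),\qquad \|y\|=\max_k|y_k|^{1/w_k},\qquad \rho(t,y)=\max(\sqrt t,\|y\|).
$$

> **Theorem B.** We have $\Gamma(1,0)>0$. There are $t_0>0$ and $C<\infty$ such that, for all $0<t\le t_0$ and all $y\in M$,
> $$
> \bigl|p(t,y,x)-\chi(y)\Gamma(t,\theta(y))\bigr|\le C\chi(y)\,\rho(t,\theta(y))^{1-Q}+Ct .
> $$

### 1.2 Previous work

The only earlier proof of the loop theorem that I know is Habermann's [Ha], which extends the method of Bailleul, Mesnager and Norris [BMN]. It has four main parts:

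1. Uniform non-degeneracy of the rescaled Malliavin covariance matrices, using the Kusuoka–Stroock estimate.
2. Iterated integration by parts on Wiener space and Fourier inversion, which give convergence of marginals and tightness.
3. Positivity of $\Gamma(1,0)$, taken from Ben Arous and Léandre [BL].
4. Localisation by a Varadhan-type heat kernel bound from [BMN].

The leading behaviour of the heat kernel is also known. On the diagonal it is due to Ben Arous [BA] and Léandre [Le]. Colin de Verdière, Hillairet and Trélat [CHT] obtained expansions near the diagonal by analytic methods, and their results would offer another route to the loop theorem. Their proof of even the leading term uses the Trotter–Kato theorem, subelliptic estimates uniform in a parameter, and a uniform localisation principle.

### 1.3 What is new

Both approaches above prove regularity estimates that are uniform over the family of rescaled operators. The present proof avoids this step. Its new ingredient is the barrier
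$$
t^{1/4}\int_0^\infty\Gamma(t+s,y)\,s^{-3/4}\,ds .
$$
For small $t$ and near $x$, this is a supersolution for $\partial_t-L$, and a multiple of it absorbs the error $(L-\tilde L)\Gamma$. Both facts are checked by counting degrees of homogeneity.

The resulting bound holds for all starting points and down to time zero. It therefore gives localisation and control of the loop near its endpoint as well. Hypoellipticity enters only qualitatively, for the two fixed operators $L$ and $\tilde L$, where it is already needed to define the loops. None of the results listed in §1.2 is used. In particular, we neither need nor reprove the non-degeneracy result [Ha, Theorem 1.3].

The other ideas are classical. Lemma 1 is standard [BS, Be] and is proved here for completeness. Comparison with a model kernel goes back to E. E. Levi; for hypoelliptic versions based on Duhamel's formula, see [Ba, Pa, Pe, CHT]. Section 5 uses the usual description of a bridge as an $h$-transform [FPY, CU].

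## 2. Background used

Besides textbook Itô calculus, we use two standard facts.

**Hörmander's theorem** [Hö]. Suppose that smooth vector fields $Y_0,\dots,Y_m$ and their brackets span the tangent space at every point of an open set. Then every distribution $u$ with $(\sum_{i\ge1}Y_i^2+Y_0)u=0$ on that set is smooth there.

**Existence of the heat kernel and the loops.** This is presupposed by the statement of the theorem in [Ha]. The $L$-diffusion $\xi$, killed at explosion, has a jointly continuous transition density $p(t,y,z)$ for $t>0$, which satisfies the Chapman–Kolmogorov equation. Functions on $M$ are set to $0$ at the cemetery. For $T<1$ and bounded measurable $F$,
$$
p(\varepsilon,x,x)\int F\bigl((\omega_t)_{t\le T}\bigr)\,\mu_\varepsilon(d\omega)
=\mathbb E_x\Bigl[F\bigl((\xi_{\varepsilon t})_{t\le T}\bigr)\,p\bigl(\varepsilon(1-T),\xi_{\varepsilon T},x\bigr)\Bigr]. \tag{1}
$$

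In [Ha], bridges are defined by weakly continuous disintegration over the endpoint. That definition gives (1). Indeed, the Markov property gives the corresponding identity for almost every endpoint. Both sides are continuous in the endpoint if $F$ is continuous and vanishes when $\omega_T$ lies outside a compact set, and such $F$ determine the measures.

Below, $C$ and $c$ denote positive constants that may change from line to line.

## 3. The nilpotent approximation

A smooth function has *order at least $n$* if every monomial in its Taylor series at $0$ has weight at least $n$. By Taylor's formula, such a function is $O(\|y\|^n)$ on compact sets. Orders add under multiplication, and $\partial_k$ lowers the order by at most $w_k$.

Put $X_i^\varepsilon=\sqrt\varepsilon\,(\delta_\varepsilon^{-1})_*X_i$ for $i\ge1$, and $X_0^\varepsilon=\varepsilon\,(\delta_\varepsilon^{-1})_*X_0$.

**Lemma 1.**

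(a) *As $\varepsilon\to0$, $X_i^\varepsilon\to\tilde X_i$ locally uniformly with all derivatives for $i\ge1$, and $X_0^\varepsilon\to0$ locally uniformly.*

(b) *The fields $\tilde X_1,\dots,\tilde X_m$ and their brackets span $\mathbb R^d$ at every point.*

(c) *On $K$, we have $L-\tilde L=\sum_{1\le|\alpha|\le2}c_\alpha\partial^\alpha$ with $|c_\alpha(y)|\le C\|y\|^{w\cdot\alpha-1}$.*

*Proof.* Let $J_n$ be the space of smooth $f$ such that $(X_{i_1}\cdots X_{i_j}f)(0)=0$ for all words in $X_1,\dots,X_m$ of length $0\le j<n$. By (A2), $y_k\in J_{w_k}$. Hence $X_i^k=X_iy_k\in J_{w_k-1}$ for $i\ge1$, and Leibniz's rule gives $y^\gamma\in J_{w\cdot\gamma}$.

We claim that every $f\in J_n$ has order at least $n$. Suppose not. Among the monomials occurring in its Taylor series, choose $y^\alpha$ of least weight and, subject to that, of least degree. Then $w\cdot\alpha<n$. By (A1), there is a real linear combination $Y_k$ of brackets of length at most $w_k$ with $Y_k(0)=\partial_k$. Define
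$$
\ell(g)=(Y_1^{\alpha_1}\cdots Y_d^{\alpha_d}g)(0).
$$
This is a combination of words of length at most $w\cdot\alpha$. So $\ell$ kills $f$ and every monomial of weight greater than $w\cdot\alpha$. On the other hand, $\ell(g)$ equals $\partial^\alpha g(0)$ plus derivatives of lower order. So $\ell$ also kills the Taylor remainder beyond degree $|\alpha|$, and every monomial other than $y^\alpha$ of degree at least $|\alpha|$. Therefore $0=\ell(f)=\partial^\alpha f(0)\ne0$, a contradiction.

It follows that, for $i\ge1$,
$$
X_i^k\text{ has order at least }w_k-1,\qquad X_i^k-\tilde X_i^k\text{ has order at least }w_k. \tag{2}
$$
By (D), we then also have $|X_0^k(y)|\le C\|y\|^{w_k-1}$ on $K$.

(a) The $k$th component of $X_i^\varepsilon$ is $\varepsilon^{(1-w_k)/2}X_i^k\circ\delta_\varepsilon$. By (2), its difference from $\tilde X_i^k$ is $O(\sqrt\varepsilon)$ on compact sets, as is each derivative of this difference. Likewise $\varepsilon^{1-w_k/2}X_0^k\circ\delta_\varepsilon=O(\sqrt\varepsilon)$.

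(b) Let $Y$ be a bracket of length $n$ of the $X_i$, and $\tilde Y$ the same bracket of the $\tilde X_i$. By (a), $\tilde Y^k(0)=\lim_{\varepsilon\to0}\varepsilon^{(n-w_k)/2}Y^k(0)$. By (A1), $\tilde Y(0)$ is therefore the coordinate projection of $Y(0)$ onto $\operatorname{span}\{\partial_k:w_k=n\}$. Shorter brackets project to zero, so by (A1) these projections span that subspace. Thus the bracket condition holds at $0$, and hence near $0$. It holds everywhere because $(\delta_\varepsilon)_*\tilde X_i=\sqrt\varepsilon\,\tilde X_i$.

(c) Expand
$$
X_i^2=\sum_{k,l}\bigl(X_i^kX_i^l\,\partial_k\partial_l+X_i^l(\partial_lX_i^k)\,\partial_k\bigr)
$$
and substitute $X_i=\tilde X_i+(X_i-\tilde X_i)$. Every term of $X_i^2-\tilde X_i^2$ contains a factor coming from $X_i-\tilde X_i$. By (2), the coefficient of $\partial^\alpha$ has order at least $w\cdot\alpha-1$. The coefficients of $X_0$ were bounded above. ∎

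The coefficient $\tilde X_i^k$ depends only on coordinates of weight less than $w_k$. So the equation $d\tilde\xi=\sum_i\tilde X_i(\tilde\xi)\circ dB^i$ is solved by successive integration, and its solution does not explode. For the same reason $\operatorname{div}\tilde X_i=0$, so $\tilde L$ is formally self-adjoint.

By (b), Section 2 applies to $\tilde L$. The homogeneity of the $\tilde X_i$ gives
$$
\tilde p(\varepsilon t,\delta_\varepsilon y,\delta_\varepsilon z)=\varepsilon^{-Q/2}\tilde p(t,y,z). \tag{3}
$$

## 4. Proof of Theorem B

### 4.1 Homogeneous functions

Let $Z=([0,\infty)\times\mathbb R^d)\setminus\{(0,0)\}$. Let $H_\lambda$ be the space of smooth functions on $Z$ with
$$
f(\varepsilon t,\delta_\varepsilon y)=\varepsilon^{\lambda/2}f(t,y)\qquad\text{for all }\varepsilon>0 .
$$
The set $\{\rho=1\}\subset Z$ is compact. So every $f\in H_\lambda$ satisfies $|f|\le C\rho^\lambda$, and it satisfies $f\ge c\rho^\lambda$ if $f>0$ on $Z$. Since $\partial^\alpha f\in H_{\lambda-w\cdot\alpha}$, Lemma 1(c) gives
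$$
|(L-\tilde L)f|\le C\rho^{\lambda-1}\qquad\text{on }(0,\infty)\times K,\quad\text{for }f\in H_\lambda. \tag{4}
$$

Extend $\Gamma$ by $0$ to $t\le0$. By Itô's formula and formal self-adjointness, $(\partial_t-\tilde L)\Gamma=0$ in the sense of distributions on $\mathbb R^{1+d}\setminus\{0\}$. By Lemma 1(b) and Hörmander's theorem, $\Gamma$ is smooth there. Together with (3), this gives
$$
\Gamma\in H_{-Q},\qquad(\partial_t-\tilde L)\Gamma=0\text{ on }Z,\qquad\Gamma(0,y)=0\text{ for }y\ne0. \tag{5}
$$

### 4.2 A comparison lemma

Products with $\chi$ are extended by zero to all of $M$.

**Lemma 2.** *Let $b\ge0$ be smooth on $(0,t_0]\times\mathbb R^d$, with $b$ and $\nabla_yb$ bounded on $(0,t_0]\times K'$ for each compact $K'\subset\mathbb R^d\setminus\{0\}$. Suppose that*
$$
(\partial_t-L)b\ge|(L-\tilde L)\Gamma|\qquad\text{on }(0,t_0]\times K .
$$
*Then, for $0<t\le t_0$ and $y\in M$,*
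$$
|p(t,y,x)-(\chi\Gamma)(t,y)|\le(\chi b)(t,y)+Ct .
$$

*Proof.* Let $u=b\pm\Gamma$. By (5) and the hypothesis, $(\partial_t-L)u\ge0$ on $(0,t_0]\times K$. Hence, on $(0,t_0]\times M$,
$$
(\partial_t-L)(\chi u)=\chi\,(\partial_t-L)u-uL\chi-\sum_{i=1}^m(X_i\chi)(X_iu)\ge-C .
$$
Here we used that the derivatives of $\chi$ are supported in a compact set avoiding $0$, where $u$ and $\nabla_yu$ are bounded.

For $0<\eta<t$, the function $\chi u$ is smooth and compactly supported on $[\eta,t]\times M$. Dynkin's formula for $s\mapsto(\chi u)(t-s,\xi_s)$, followed by $b\ge0$, gives
$$
(\chi u)(t,y)\ge\mathbb E_y\bigl[(\chi u)(\eta,\xi_{t-\eta})\bigr]-Ct
\ge\pm\int_Kp(t-\eta,y,z)\chi(z)\Gamma(\eta,z)\,dz-Ct .
$$
As $\eta\to0$, the probability measures $\Gamma(\eta,z)\,dz$ converge weakly to the point mass at $0$, and $p(t-\eta,y,\cdot)\to p(t,y,\cdot)$ uniformly on $K$. So the integral tends to $p(t,y,x)$. We obtain
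$$
\pm\bigl(p(t,y,x)-(\chi\Gamma)(t,y)\bigr)\le(\chi b)(t,y)+Ct .\qquad∎
$$

### 4.3 Positivity

Apply Lemma 2 to the model itself, with $M=\mathbb R^d$, $L=\tilde L$ and $b=0$. It gives $|\tilde p(t,y,0)-\chi(y)\Gamma(t,y)|\le Ct$ for $t\le1$. Replace $(t,y)$ by $(\varepsilon t,\delta_\varepsilon y)$, multiply by $\varepsilon^{Q/2}$, and let $\varepsilon\to0$. By (3), we get $\tilde p(t,y,0)=\Gamma(t,y)$. The Chapman–Kolmogorov equation now gives
$$
\Gamma(1,0)=\int\Gamma(\tfrac12,y)^2\,dy>0 .
$$

### 4.4 The barrier

Define
$$
h(t,y)=\int_0^\infty\Gamma(t+s,y)\,s^{-3/4}\,ds,\qquad(t,y)\in Z .
$$
For $(t,y)$ in a compact subset of $Z$, (5) shows that $\Gamma(t+s,y)$ and each of its derivatives are $O((1+s)^{-Q/2})$. Since $Q\ge1$, the integral converges and may be differentiated under the integral sign. So $h$ is smooth on $Z$ and $(\partial_t-\tilde L)h=0$. The substitution $s\mapsto\varepsilon s$ shows that $h\in H_{1/2-Q}$.

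Moreover $h>0$ on $Z$. Indeed $\Gamma\ge0$, and as $s\to\infty$,
$$
(t+s)^{Q/2}\,\Gamma(t+s,y)=\Gamma(1,\delta_{t+s}^{-1}y)\longrightarrow\Gamma(1,0)>0 .
$$
Consequently $h\ge c\rho^{1/2-Q}$. By (4), on $(0,\infty)\times K$,
$$
|(L-\tilde L)h|\le C\rho^{-1/2-Q}\le C\rho^{-1}h\le Ct^{-1/2}h .
$$
So for $t_0$ small enough, on $(0,t_0]\times K$,
$$
\begin{aligned}
(\partial_t-L)(t^{1/4}h)&=\tfrac14t^{-3/4}h-t^{1/4}(L-\tilde L)h\\
&\ge\bigl(\tfrac14-C\sqrt t\bigr)t^{-3/4}h\ \ge\ \tfrac18\rho^{-3/2}h\ \ge\ c\rho^{-Q-1}.
\end{aligned}
$$
By (4) and (5), we also have $|(L-\tilde L)\Gamma|\le C\rho^{-Q-1}$ there. Thus Lemma 2 applies to $b=At^{1/4}h$ for a large constant $A$. Since
$$
b\le C\rho^{1/2}\rho^{1/2-Q}=C\rho^{1-Q},
$$
Theorem B follows. ∎

## 5. Proof of Theorem A

Put $q_\varepsilon(s,y)=\varepsilon^{Q/2}p(\varepsilon s,y,x)$. For small $\varepsilon$, all $s\in(0,1]$ and all $y\in M$, Theorem B and homogeneity give
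$$
|q_\varepsilon(s,y)-\chi(y)\Gamma(s,z)|\le C\sqrt\varepsilon\,\bigl(1+\rho(s,z)^{1-Q}\bigr),\qquad z=\delta_\varepsilon^{-1}\theta(y). \tag{6}
$$
In particular, $q_\varepsilon(1,x)\to\Gamma(1,0)>0$.

**Step 1: the unconditioned process.** Start $\xi$ at $x$ and put $z^\varepsilon_t=\delta_\varepsilon^{-1}\theta(\xi_{\varepsilon t})$. Until $\xi_{\varepsilon t}$ leaves $U$, we may write
$$
dz^\varepsilon=\sum_{i=1}^mX_i^\varepsilon(z^\varepsilon)\circ dB^i+X_0^\varepsilon(z^\varepsilon)\,dt .
$$
Drive $\tilde\xi$, started at $0$, by the same Brownian motion. By Lemma 1(a), the Itô coefficients of $z^\varepsilon$ converge locally uniformly to those of $\tilde\xi$, which are locally Lipschitz.

Let $\tau$ be the first time that $|z^\varepsilon|$ or $|\tilde\xi|$ reaches $R$. For small $\varepsilon$, the set $\delta_\varepsilon\{|z|\le R\}$ lies in $\{\chi=1\}$. Doob's and Gronwall's inequalities give
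$$
\mathbb E\sup_{t\le1\wedge\tau}|z_t^\varepsilon-\tilde\xi_t|^2\to0 .
$$
Hence $\limsup_{\varepsilon\to0}\mathbb P(\tau\le1)\le\mathbb P(\sup_{t\le1}|\tilde\xi_t|\ge R-1)$, which tends to $0$ as $R\to\infty$. So with probability tending to $1$, the process $\xi$ stays in $\{\chi=1\}$ up to time $\varepsilon$. Also $z^\varepsilon\to\tilde\xi$ uniformly on $[0,1]$ in probability.

**Step 2: the loop up to time $T<1$.** Let $F$ be bounded and continuous on $C([0,1],\mathbb R^d)$, and put $F_T(v)=F(v_{\cdot\wedge T})$. For $s=1-T$, the right side of (6) tends to $0$ uniformly in $y\in M$. The function $\Gamma(1-T,\cdot)=\tilde p(1-T,\cdot,0)$ is bounded and continuous. So (1) and Step 1 give
$$
\tilde\mu_\varepsilon(F_T)
=\frac{\mathbb E\bigl[F_T(z^\varepsilon)\,q_\varepsilon(1-T,\xi_{\varepsilon T})\bigr]}{q_\varepsilon(1,x)}
\longrightarrow
\frac{\mathbb E\bigl[F_T(\tilde\xi)\,\tilde p(1-T,\tilde\xi_T,0)\bigr]}{\tilde p(1,0,0)}
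=\tilde\mu(F_T). \tag{7}
$$

**Step 3: the loop after time $T$.** By (5), $\partial_t\Gamma\in H_{-Q-2}$ and $\Gamma(0,z)=0$ for $z\ne0$. Integrating in time gives $\Gamma(s,z)\le Cs\|z\|^{-Q-2}$.

Fix $r\in(0,1]$. Let $\sigma$ be the first time $t\ge T$ at which the rescaled path lies in $\{\|z\|\ge r\}$. For $T<T'<1$, formula (1), the strong Markov property and the Chapman–Kolmogorov equation give
$$
\tilde\mu_\varepsilon(\sigma\le T')
=\frac{\mathbb E\bigl[q_\varepsilon(1-\sigma,\xi_{\varepsilon\sigma});\ \sigma\le T'\bigr]}{q_\varepsilon(1,x)}.
$$
By (6), for small $\varepsilon$ this is at most $C(1-T)r^{-Q-2}+C\sqrt\varepsilon\,r^{1-Q}$, where $C$ does not depend on $\varepsilon,r,T,T'$. Let $T'\uparrow1$. Since the loop is at $0$ at time $1$,
$$
\limsup_{\varepsilon\to0}\ \tilde\mu_\varepsilon\Bigl(\sup_{T\le t\le1}\|v_t\|\ge r\Bigr)\le C(1-T)\,r^{-Q-2}. \tag{8}
$$

**Step 4: conclusion.** Let $|F|\le1$, and let $F$ be $1$-Lipschitz for the norm $\sup_t\max_k|v_t^k|$. Outside the event in (8), we have $|F-F_T|\le2r$. By (7) and (8),
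$$
\limsup_{\varepsilon\to0}|\tilde\mu_\varepsilon(F)-\tilde\mu(F)|
\le2r+C(1-T)r^{-Q-2}+|\tilde\mu(F_T)-\tilde\mu(F)| .
$$
As $T\uparrow1$, the last two terms tend to $0$, the second of them by dominated convergence. Now let $r\downarrow0$. Bounded Lipschitz functions determine weak convergence, so Theorem A is proved. ∎

## 6. Remarks on the hypotheses

**Local frames.** The proof uses the fields $X_i$ only on $U$. It therefore also covers operators that have the stated form only locally.

**The drift condition.** The auxiliary result [Ha, Theorem 1.2], on $\mathbb R^d$, is stated under the pointwise condition $X_0(y)\in\operatorname{span}\{X_1(y),\dots,X_m(y)\}$. Theorem A contains it whenever the coefficients can be chosen bounded near $x$. Some restriction of this kind is necessary, as the following example shows; related phenomena for heat kernels appear in [BL, CHT]. The main theorem of [Ha] is unaffected, since (D) always holds there.

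On $\mathbb R^2$, take $x=0$ and
$$
X_1=\partial_1,\qquad X_2=\sin^2(y_1)\,\partial_2,\qquad X_0=\sin(y_1)\,\partial_2 .
$$
The pointwise condition holds, and the identity chart is adapted, with weights $(1,3)$. Given the first rescaled coordinate $\varphi$, the second rescaled coordinate at time $1$ is Gaussian, with mean and variance
$$
m_\varepsilon=\varepsilon^{-1/2}\!\int_0^1\sin(\sqrt\varepsilon\,\varphi_t)\,dt,\qquad
V_\varepsilon=\varepsilon^{-2}\!\int_0^1\sin^4(\sqrt\varepsilon\,\varphi_t)\,dt .
$$
These converge to $m_0=\int\varphi$ and $V_0=\int\varphi^4$, uniformly on bounded sets of paths.

Consider bounded sets on which $V_0$ is bounded away from zero. There, the law of the first coordinate of the loop has density proportional to $V_\varepsilon^{-1/2}e^{-m_\varepsilon^2/(2V_\varepsilon)}$ with respect to the Brownian bridge. Any weak limit therefore has density proportional to $V_0^{-1/2}e^{-m_0^2/(2V_0)}$ on $\{V_0>0\}$. For the loop of $\tilde L=\frac12(\partial_1^2+y_1^4\partial_2^2)$, the density is proportional to $V_0^{-1/2}$. The two laws differ, so the conclusion fails in this example.
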